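# Charged continua and spin-charge separation in the antiferromagnetic staggered $U_q[sl(2|1)]$ superspin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct low energy solutions of the Bethe equations of the $U_q[sl(2|1)]$ chain with alternating representations $3$ and $\bar3$ for $0<\gamma<\pi$, without using a string hypothesis. Beyond the known continua of zero charge we find continua with non-zero charge and with non-zero charge vorticity. Their scaling dimensions are those of one non-compact boson and *two* compact ones, whose squared radii are proportional to $1-\gamma/\pi$ and $1+\gamma/\pi$. The quantization condition for all these towers is obtained in closed form. The exponent $(\pi-\gamma)/4(\pi+\gamma)$, previously conjectured to describe a discrete level, is shown to be the lower edge of one of the new continua.

## I. Introduction

Lattice models with finitely many states per site can have a continuous spectrum of critical exponents. An early example is the integrable $sl(2|1)$ chain of Essler, Frahm and Saleur [1], which has been related to the $SU(2|1)$ WZW model [1,2].

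Its $q$-deformation, due to Gade [3], was analyzed by Frahm and Martins [4], see also [5]. In the antiferromagnetic regime they found continua in the sector of charge $b=0$ and attributed them to one compact and one non-compact boson. They fitted the amplitude of the logarithmic fine structure to numerical data and left its derivation open. Frahm and Hobuß [6] added a twist. From numerical solutions, again for $b=0$, they conjectured additional discrete levels, one of which has dimension $(\pi-\gamma)/4(\pi+\gamma)$ in the periodic chain. To our knowledge the exponents of the charged sectors have not been determined for $\gamma\neq0$.

In this paper we show that there are continua with lower edges

$$
X_0=-\frac14+\frac{\pi-\gamma}{2\pi}s_3^2+\frac{\pi}{2(\pi-\gamma)}w^2+\frac{\pi+\gamma}{2\pi}b^2+\frac{\pi}{2(\pi+\gamma)}v^2 .\tag{1.1}
$$

Here $s_3$ and $b$ are spin and charge, and $w$ and $v$ are the corresponding vorticities. The continua of Refs. [4,6] are those with $b=v=0$.

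Our approach uses the ODE/IM correspondence [7]. For the staggered six-vertex model, whose continuum was studied in Refs. [8,9], a differential equation was used to obtain the quantization condition in Ref. [10]. A staggered spin-1 chain has been treated numerically in Ref. [11]. Ref. [12] describes an XXZ chain by two coupled oscillators, order by order in the inverse size. We likewise attach a differential equation to each end of the root distribution. We then prove that an exact solution of the lattice equations lies nearby.

Several ingredients are borrowed. Our equation combines the squared potentials of Ref. [13] with the sign-alternating term that produces $sl(2|1)$ Bethe equations in Ref. [14]. The identities (2.6) below are analogues of those underlying Suzuki's integral equations for higher spin chains [15]. The main step, a rigidity lemma, uses the mutation invariant two-form of cluster algebras [16] and the Gelfand–Dickey expansion of the resolvent [17].

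Section II introduces the Bethe equations and states the result. Section III treats the differential equation. In Section IV we construct the lattice solutions, compute their energies and compare with earlier work.

## II. Mixed vertex model

### A. Bethe equations

Consider the chain on $(3\otimes\bar3)^{\otimes L}$ in the conventions of Ref. [4], with real twists $\alpha_\pm$. Label the two levels of the Bethe ansatz by $\sigma=\pm$. Level $\sigma$ has $N_\sigma=L-n_\sigma$ roots, where $n_\sigma=s_3-\sigma b$. Every root $\lambda$ of level $-\sigma$ satisfies

$$
\left[\frac{\sinh(\lambda+i\gamma/2)}{\sinh(\lambda-i\gamma/2)}\right]^L=e^{i\alpha_\sigma}\prod_{j=1}^{N_\sigma}\frac{\sinh(\lambda-\lambda^\sigma_j+i\gamma/2)}{\sinh(\lambda-\lambda^\sigma_j-i\gamma/2)},\tag{2.1}
$$

and the energy is

$$
E=4L\cot\frac\gamma2+2\sum_{\sigma,j}\frac{\sin\gamma}{\cos\gamma-\cosh2\lambda_j^\sigma}.\tag{2.2}
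$$

The periodic chain has $\alpha_\pm=0$. As in Refs. [4,6], energy levels are identified with solutions of the Bethe equations, and roots at infinity are allowed.

We use the notation

$$
k=\frac{\pi}{\pi-\gamma},\qquad M=k-1,\qquad v_F=\frac{2\pi}{\gamma},\qquad z=x+iy=v_F\lambda,\qquad \Pi=\frac{2\pi k}{M},
$$

and write $F^\pm(z)=F(z\pm i\pi)$. The period $i\pi$ in $\lambda$ becomes $i\Pi$ in $z$, and $\Pi>2\pi$. The vorticities are real numbers obeying

$$
w+\sigma v\in s_3+\sigma b+1+\frac{\alpha_\sigma}{\pi}+2\mathbb Z,\qquad\sigma=\pm .\tag{2.3}
$$

Then $\kappa_\sigma=(w+\sigma v-n_{-\sigma})/2$ satisfies $e^{2\pi i\kappa_\sigma}=-e^{i\alpha_\sigma}$. With $\zeta=e^{2\lambda}$ consider the functions

$$
f_\sigma=\frac{e^{\kappa_\sigma z}\zeta^{n_\sigma/2}q_\sigma(\zeta)}{(\zeta-1)^L},\qquad
U_\sigma=\frac{e^{(\kappa_\sigma-\kappa_{-\sigma})z}\zeta^{-\sigma b}(\zeta-1)^L\,\tilde q_\sigma(\zeta)}{(\zeta^2-2\zeta\cos\gamma+1)^L},\tag{2.4}
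$$

where $q_\sigma$ and $\tilde q_\sigma$ are polynomials of degrees at most $N_\sigma$ and $L+2\sigma b$. The zeros of $q_\sigma$ are the Bethe roots. In these terms (2.1) takes the form of the usual fermionic $QQ$-relations [18],

$$
\mathcal E_\sigma\equiv f_\sigma^++f_\sigma^--U_\sigma f_{-\sigma}=0 .\tag{2.5}
$$

These are $2L+N_++N_-+2$ quadratic equations for $2L+N_++N_-+4$ coefficients. The excess is due to the gauge freedom $f_\sigma\to g_\sigma f_\sigma$, $U_\sigma\to(g_\sigma/g_{-\sigma})U_\sigma$.

Define $Y_\sigma=f_\sigma^+/f_\sigma^-$ and $T_\sigma=U_\sigma U_{-\sigma}^--1$. Applying (2.5) twice gives

$$
\begin{aligned}
T_{-\sigma}f_\sigma&=f_\sigma(z-2\pi i)+U_\sigma^-f_{-\sigma}^+,\\
T_\sigma f_\sigma^-&=f_\sigma^++U_\sigma f_{-\sigma}(z-2\pi i).
\end{aligned}\tag{2.6}
$$

The energy (2.2) becomes

$$
E=-iv_F\,\partial_z\ln(Y_+Y_-)\big|_{z=0}.\tag{2.7}
$$

### B. Statement of the result

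Introduce a continuous quantum number $s$ and set

$$
P=\frac{s_3-kw}{2},\qquad a=\frac{kv-(2k-1)b}{2},\qquad \nu=\frac{2a}{2k-1}+is,\qquad c=M\nu-a .
$$

Barred quantities are obtained by $(w,v,s)\to(-w,-v,-s)$. A bar does not denote complex conjugation. We have

$$
P+\bar P=s_3,\qquad c+\bar c=b,\qquad\nu+\bar\nu=-2b,\qquad\nu+2c=i(2k-1)s .\tag{2.8}
$$

We call $(s_3,b,w,v)$ *admissible* if it obeys (2.3) and the following two conditions:

- Neither $-2P$ nor $-2\bar P$ equals $km+n$ with integers $m,n\ge0$, $m+n>0$.
- If $\gamma/\pi$ is rational, then $2|P|<k$ and $2|\bar P|<k$.

For the periodic chain with irrational $\gamma/\pi$ and $s_3\ge0$, these two conditions exclude only the case $s_3=0$, $w\ne0$.

We call $s$ *regular* if $\Gamma(\frac12\pm\nu)$, $\Gamma(\frac12+P\pm c)$ and $\Gamma(\frac12+\bar P\pm\bar c)$ are finite. Every real $s\ne0$ is regular.

**Theorem.** *Fix $0<\gamma<\pi$, admissible quantum numbers, a compact real interval $\mathcal I$ of regular values, and $C>0$. There is $\delta>0$ such that the following holds for all large $L$. To each root $s$ of*

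$$
\left(\frac{2\pi L}{\gamma}\right)^{2i(2k-1)s}\frac{R}{\bar R}=(-1)^{N_+},\qquad
R=\frac{M^{-\nu}\,\Gamma(\frac12+P-c)}{\Gamma(\frac12+\nu)\,\Gamma(\frac12+P+c)},\tag{2.9}
$$

*with $\operatorname{Re}s\in\mathcal I$ and $|\operatorname{Im}s|\le C/\ln L$, there belongs a solution of (2.5) without Bethe roots at $0$ or $\pm i\gamma/2$. It satisfies*

$$
\frac{LE}{2\pi v_F}=X_0+\frac{\pi+\gamma}{\pi-\gamma}\,s^2+O(L^{-\delta}),\qquad Y_\pm(0)=e^{\pm2\pi i\nu}+O(L^{-\delta}).\tag{2.10}
$$

Near a regular point, (2.9) can be written as

$$
s=\frac{\pi m+i\ln(R/\bar R)}{2(2k-1)\ln(2\pi L/\gamma)},\qquad m\in N_++2\mathbb Z.\tag{2.11}
$$

The right-hand side is a contraction for large $L$. The roots therefore exist, have imaginary parts $O(1/\ln L)$, and are spaced by approximately $\pi/[(2k-1)\ln L]$. In particular, **every $X\ge X_0$ is a limit of scaled energies**.

Below, $\delta>0$ and $\varepsilon>0$ are small constants which may be decreased as we proceed. We always take $\delta<\min(1,M)$ and $\varepsilon<(\Pi-2\pi)/4$.

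## III. The auxiliary differential equation

### A. Connection coefficients

Put $t=\ell e^z$ with $\ell=\pi L/\gamma$, and $\tau=t^{M/k}$, which is proportional to $\zeta$. Consider the equation in the variable $u$

$$
\psi''=\mathcal V_\sigma\psi,\qquad \mathcal V_\sigma=(\xi-\eta)^2+2\sigma(a\xi+c\eta)+P^2,\qquad \xi=te^{ku},\quad\eta=te^u .\tag{3.1}
$$

It has a solution $\chi_\sigma=e^{Pu}\sum c_{mn}\xi^m\eta^n$ with $c_{00}=1$. The recursion for $c_{mn}$ involves division by $(km+n)(km+n+2P)$, which is non-zero by admissibility. The series is entire.

A second solution is fixed by

$$
\psi_\sigma\simeq e^{-\sigma au}(2\xi)^{-1/2}e^{\eta-\xi/k},\qquad \operatorname{Re}u\to\infty,\quad|\arg\xi|<\tfrac{3\pi}2 .
$$

At fixed $\xi$ both solutions are a power of $t$ times an entire function of $\tau$ of finite order. For $\psi_\sigma$ this follows in the standard way [19], from the Liouville–Green estimate for $|\xi|\gg1+|t|$ and Gronwall's inequality in the remaining range.

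Changing the sign of $t$ reverses $\sigma$. The growing parts of $\psi_\sigma(te^{\pm i\pi})$ cancel in their sum, so that

$$
\psi_\sigma(te^{i\pi})+\psi_\sigma(te^{-i\pi})=U_\sigma(t)\,\psi_{-\sigma}(t).\tag{3.2}
$$

Hence $U_\sigma$ and the Wronskians $f_\sigma=W[\psi_\sigma,\chi_\sigma]=\psi_\sigma\chi_\sigma'-\psi_\sigma'\chi_\sigma$ solve (2.5). They have the form

$$
f_\sigma=t^{(\sigma a-P)/k}\times\text{entire}(\tau),\qquad U_\sigma=t^{2\sigma a/k}\times\text{entire}(\tau).\tag{3.3}
$$

Values "at $\tau=0$" will refer to the entire factors. Since $\psi_\sigma(t)$ and $\psi_{-\sigma}(te^{i\pi})$ are independent, $f_\sigma$ and $f_{-\sigma}^+$ have no common zero, including at $\tau=0$.

We call $|y|<\pi/2$ the *inner* strip and $\pi/2<y<\Pi-\pi/2$ the *outer* strip. Set $\rho=|t|$, $B=e^{2Mt/k}$ and

$$
p_\sigma=-P-\sigma c,\qquad A_\sigma=\frac{\Gamma(1+2P)}{\Gamma(\frac12+P-\sigma c)},\qquad G_\sigma=\frac{\sqrt{2\pi}\,M^{-\sigma\nu}}{\Gamma(\frac12+\sigma\nu)} .
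$$

Note that $G_+G_-=2\cos\pi\nu$. The leading terms for large $\rho$ will be

$$
\begin{aligned}
f_\sigma:\quad&I_\sigma=A_{-\sigma}G_\sigma(2t)^{p_{-\sigma}+\sigma\nu}B,&&|y|\le\tfrac\pi2,\\
&O_\sigma=A_\sigma e^{i\pi\sigma\nu}(2e^{-i\pi}t)^{p_\sigma},&&\tfrac\pi2\le y\le\Pi-\tfrac\pi2,\\
U_\sigma:\quad&J_\sigma=G_\sigma(2t)^{\sigma\nu}/B,&&|y|\le\min(\tfrac{3\pi}2,\tfrac\Pi2),\\
&K_\sigma=2\cos(\pi p_\sigma)\,O_\sigma/O_{-\sigma},&&\tfrac{3\pi}2\le y\le\Pi-\tfrac{3\pi}2 .
\end{aligned}\tag{3.4}
$$

The last range may be empty. Other periods are covered using (3.3). In particular, below the inner strip $O_\sigma$ is given by the same formula with $i\to-i$.

Multiply each term by a smooth cutoff in $y$ which equals one up to distance $\varepsilon$ from its range and vanishes beyond distance $2\varepsilon$. We call the resulting sums $F^0=(f^0_\sigma,U^0_\sigma)$ the *model*.

To measure errors, let $\omega=|B|$ in the inner strip and $\omega=1$ in the outer strip, continued periodically. Let $m_\sigma=|t|^{\operatorname{Re}p_\sigma}$ for $|t|\ge1$ and $m_\sigma=|t|^{(\sigma a-P)/k}$ for $|t|\le1$. We assign the weights

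$$
f_\sigma:\ \omega m_\sigma,\qquad U_\sigma:\ \frac{(\omega^++\omega^-)m_\sigma}{\omega m_{-\sigma}},\qquad \mathcal E_\sigma:\ (\omega^++\omega^-)m_\sigma .\tag{3.5}
$$

The norm $\|\cdot\|$ is the supremum of modulus divided by weight. The linear and bilinear parts of $\mathcal E$ have norm at most one.

**Lemma 1.** *The following hold locally uniformly in regular $s$.*

(i) *With relative error $O(\rho^{-\delta})$, $f_\sigma$ equals $I_\sigma$ or $O_\sigma$ on closed substrips of the inner or outer strip, and $U_\sigma=J_\sigma$ for $|y|\le\pi/2+\varepsilon$.*

(ii) *Where $t^{\pm(\nu+2c)}$ are bounded, $F-F^0=O(\rho^{-\delta})$ relative to the weights, for all $y$.*

(iii) *For $t\to+\infty$,*

$$
\ln Y_\sigma=2\pi i\sigma\nu-\frac{i\pi k\,h}{Mt}+O(t^{-2}),\qquad h=-\frac18+\frac{P^2-(a-k\nu)^2}{k}+\frac{\nu^2}{2}.\tag{3.6}
$$

*Proof.* (i) On a horizontal line along which $\operatorname{Re}(\xi-\eta)$ keeps its sign, the Liouville–Green solutions [19] are

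$$
(\xi-\eta)^{-1/2}\left[\eta^{-c}(1-\xi/\eta)^{\nu}\right]^{\pm\sigma}e^{\pm(\xi/k-\eta)} .\tag{3.7}
$$

Their relative error is $O(\rho^{-\delta})$ outside the zones $|\eta|\le\rho^\delta$ and $|tu^2|\le\rho^\delta$. In these zones (3.1) reduces to the equations of Whittaker and Weber, respectively. The neglected terms, integrated over the zones, are $O(\rho^{-M+\mathrm{const}\cdot\delta})$ and $O(\rho^{-1/2+\mathrm{const}\cdot\delta})$. We follow $\chi_\sigma$ in the direction in which it grows, so these give relative errors.

In the first zone $\chi_\sigma\simeq e^{Pu-\eta}\,{}_1F_1(\frac12+P+\sigma c;1+2P;2\eta)$. For $t$ in the outer strip there is a horizontal line with $|\arg\xi|<\pi/2$ and $|\arg(e^{-i\pi}\eta)|<\pi/2$. Beyond the first zone we have on this line

$$
\chi_\sigma\simeq A_\sigma(2e^{-i\pi}t)^{-P}(2e^{-i\pi}\eta)^{-\sigma c}\,\frac{(1-\xi/\eta)^{\sigma\nu}}{\sqrt{2(\xi-\eta)}}\,e^{\xi/k-\eta}.
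$$

Its Wronskian with $\psi_\sigma$, evaluated at infinity, is $O_\sigma$.

For $t$ in the inner strip we use real $u$. For $u<0$, between the two zones,

$$
\chi_\sigma\simeq A_{-\sigma}(2t)^{-P}(2\eta)^{\sigma c}\,\frac{(1-\xi/\eta)^{-\sigma\nu}}{\sqrt{2(\eta-\xi)}}\,e^{\eta-\xi/k}.
$$

Near $u=0$ put $r=\sqrt{2Mt}\,u$, so that $\chi_{rr}\simeq(r^2/4+\sigma\nu)\chi$. Weber's connection formula is

$$
(-r)^{-\sigma\nu-1/2}e^{-r^2/4}\ \longrightarrow\ \frac{\sqrt{2\pi}}{\Gamma(\frac12+\sigma\nu)}\,r^{\sigma\nu-1/2}e^{r^2/4}.
$$

Here $\xi/\eta-1\simeq r\sqrt{M/2t}$ and $\xi/k-\eta\simeq r^2/4-Mt/k$. Matching to (3.7) for $u>0$ gives $I_\sigma$.

Equation (2.5) now gives $U_\sigma\simeq J_\sigma$ on the inner substrips and on the lines $|y|=\pi/2+\varepsilon$. Since $U_\sigma$ has finite order, the Phragmén–Lindelöf theorem fills the two narrow gaps.

(ii) Part (i) gives $T_\sigma\simeq e^{2\pi i\sigma\nu}$ near $y=\pi/2$. Equations (2.6) then express $f_\sigma$ near $y=\pm\pi/2$ through known quantities, with the result $O_\sigma+I_\sigma$. The remaining values of $U_\sigma$ follow from (2.5) on dividing by the outer values of $f_{-\sigma}$.

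(iii) The solutions $\psi^{(\pm)}=\psi_\sigma(te^{\pm i\pi})$ decay along the steepest descent curves of $\xi/k-\eta$ that run from $u=0$ to $\infty\mp i\pi/k$. Their complete WKB expansions therefore hold on the lower and upper half, respectively, of a small circle $|u|=u_0$. Both logarithmic derivatives are given by the series $S=tp+S_0+S_1/t+\dots$, where

$$
p=e^{ku}-e^u,\qquad S_0=-\frac{\sigma(ae^{ku}+ce^u)}{p}-\frac{p'}{2p},\qquad S_1=\frac{P^2-S_0^2-S_0'}{2p}.
$$

At $u_0$ the ratio $\psi^{(+)}/\psi^{(-)}$ equals $-1$ up to an exponentially small term, by (3.2) and (i). At $-u_0$ it equals $Y_\sigma$ to all orders, because there $\chi_{-\sigma}'/\chi_{-\sigma}\simeq-tp$. Thus $Y_\sigma\simeq-\exp(-\oint S\,du)$.

The residue of $S_0$ is $-\sigma\nu-\frac12$. After dropping total derivatives,

$$
\operatorname{Res}S_1=\frac12\operatorname{Res}\left[\frac{P^2}{p}-\frac{(ae^{ku}+ce^u)^2-(p'/2)^2}{p^3}\right].
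$$

In the variable $e^{Mu}$ one finds

$$
\operatorname{Res}\frac{(ae^{ku}+ce^u)^2}{p^3}=\frac{(a-k\nu)^2-k\nu^2/2}{M}.
$$

The term with $p'/2$ is the case $a=k/2$, $\nu=1/2$. Hence $\operatorname{Res}S_1=kh/2M$. ∎

### B. The linearized equations

This subsection applies both to (3.1) and to the lattice. We use only that $B^\pm=1/B$ and that

$$
\ln|B(x+iy)|-\ln|B(x+iy')|\ge\delta\rho\,(\cos y-\cos y')\quad\text{if }\cos y\ge\cos y'.\tag{3.8}
$$

The region $\rho\ge\rho_0$, with $\rho_0$ large and fixed, is called the *neck*. It is semi-infinite for (3.1). On the lattice we shall have $\rho=\ell e^{-|x|}$, so its length is of order $\ln L$. We assume $F-F^0=O(\rho^{-\delta})$ in the neck, relative to the weights.

For an exact solution, (3.8) shows that the last terms in (2.6) are exponentially small in suitable strips. Up to factors $1+O(e^{-\delta\rho})$ we obtain

$$
Y_\sigma=T_\sigma\quad(-\varepsilon\le y\le\tfrac\pi2-\varepsilon),\qquad Y_\sigma=1/T_{-\sigma}^+\quad(-\tfrac\pi2+\varepsilon\le y\le\varepsilon).\tag{3.9}
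$$

We denote first variations by a dot and set $\varphi_\sigma=\dot f_\sigma/f_\sigma$ and $\vartheta_\sigma=\dot U_\sigma/U_\sigma$.

**Lemma 2.** *Let $\|\dot F\|\le1$. On the lattice assume $\|\mathcal E\|=O(L^{-\delta})$ and put $r_j=\rho^{-\delta}+\|\dot{\mathcal E}\|\ln^jL$. For (3.1) assume $\dot{\mathcal E}=0$ and put $r_j=\rho^{-\delta}$. There are constants $d_\sigma,e_\sigma,\dot\nu$ with $d_++d_-=O(\dot\nu)$ such that, in the neck,*

$$
\begin{aligned}
\vartheta_\sigma&=d_\sigma+\sigma\dot\nu z+O(r_3),&&|y|\le\pi+\varepsilon,\\
\varphi_\sigma&=e_\sigma-\sigma M\dot\nu z+O(r_3),&&\pi-\varepsilon\le y\le\Pi-\pi+\varepsilon.
\end{aligned}\tag{3.10}
$$

*If the affine functions in (3.10) are bounded by $\epsilon$, then $\dot F=O((\epsilon+r_3)^\delta)$ relative to the weights, for all $y$.*

*Proof.* We begin with a general observation. Let $\Phi$ be bounded and holomorphic in the neck for $|y|\le H/2+\varepsilon$, and suppose

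$$
\Phi(z+iH/2)\mp\Phi(z-iH/2)=C_0+O(r_j),\qquad|y|\le\varepsilon .
$$

Apply Cauchy's formula on a rectangle of height $H$ spanning the neck. Use the kernel $\frac\pi H\coth\frac\pi H(z'-z)$ for the upper sign and $\frac\pi H/\sinh\frac\pi H(z'-z)$ for the lower sign. The horizontal sides combine into an integral over the right-hand side, and the kernels approach their limits exponentially. For small $\delta$ this gives, in the two cases,

$$
\Phi=\mathrm{const}+\frac{C_0z}{iH}+O(r_{j+1}),\qquad\Phi=\frac{C_0}2+O(r_j).\tag{3.11}
$$

Now take $|y|\le\varepsilon$ and linearize (2.5) at $z$ and at $z\pm i\pi$. By (3.8), the terms with arguments $z\pm2\pi i$ are negligible. With $\mu_\sigma=e^{i\pi\sigma\nu}/(2\cos\pi\nu)$ we find

$$
\mu_\sigma\varphi_\sigma^++\mu_{-\sigma}\varphi_\sigma^-=\vartheta_\sigma+\varphi_{-\sigma}+O(r_0),\qquad \varphi_{-\sigma}=\vartheta^\pm_{-\sigma}+\varphi_\sigma^\pm+O(r_0).\tag{3.12}
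$$

Eliminating $\varphi$ shows that $\Psi_\sigma=\mu_{-\sigma}(\vartheta_\sigma+\vartheta_{-\sigma}^-)$ obeys $\Psi_\sigma+\Psi_{-\sigma}^+=O(r_0)$. Applying (3.11) to $\Psi_+\pm\Psi_-$ gives $\Psi_\sigma=\sigma C_1+O(r_1)$. Applying it to $\vartheta_+\pm\vartheta_-$ gives the first line of (3.10), with $2\pi i\dot\nu=C_1/(\mu_+\mu_-)$.

Next, (3.12) yields

$$
\varphi_\sigma(z+i\pi)-\varphi_\sigma(z+i\Pi-i\pi)=2\pi i\sigma\dot\nu+O(r_2).
$$

The second line of (3.10) follows from (3.11) with $H=\Pi-2\pi=2\pi/M$.

For the last statement, (3.12) bounds $\varphi_\sigma$ near the real axis. Since $\varphi_\sigma$ is bounded and holomorphic on closed inner and outer substrips, the two-constants theorem spreads the bounds over these substrips, with a smaller exponent. Near $y=\pm\pi/2$ we use the linearization of (2.6), in which the residuals contribute $O(r_0)$. Finally, the linearization of (2.5) bounds $\dot U_\sigma$ in the outer strip. ∎

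### C. Rigidity

**Lemma 3.** *Let $s$ be real and regular. A solution of the linearization of (2.5) about the solution of Section III A, of the form (3.3) and of finite norm, is a gauge mode: $\dot f_\sigma=e_\sigma f_\sigma$ and $\dot U_\sigma=(e_\sigma-e_{-\sigma})U_\sigma$.*

*Proof.* We show that all asymptotic coefficients of $\dot T_\sigma$ vanish, by pairing the variation with suitable growing solutions.

*Step 1: asymptotic coefficients.* Boundedness forces $\dot\nu=0$ in Lemma 2. After subtracting a gauge mode, $\varphi_\sigma=O(\rho^{-\delta})$ on closed outer substrips and $\vartheta_\sigma=\sigma d+O(\rho^{-\delta})$.

We use two classical facts [20]. If bounded holomorphic functions on sectors covering a neighbourhood of $t=\infty$ differ by $O(e^{-\delta|t|})$ on the overlaps, they have a common Gevrey-1 expansion (Ramis–Sibuya). A function whose Gevrey-1 expansion vanishes in a sector of opening larger than $\pi$ is zero (Watson).

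By (3.9), the first fact applies to $(\dot T_+/T_+)(z)$ and $-(\dot T_-/T_-)(z+i\pi)$. Hence

$$
\dot T_\sigma/T_\sigma\sim\sum_{n\ge1}\sigma^{n+1}y_n\,t^{-n},\qquad-\varepsilon\le y\le\pi+\varepsilon .\tag{3.13}
$$

By the second fact, $\dot T_\sigma=0$ if all $y_n$ vanish.

*Step 2: a pairing.* Let a circle denote a second solution of the linearized equations of the form (3.3), not necessarily of finite norm. Define

$$
\langle F,G\rangle=\frac{\dot FG^\circ-F^\circ\dot G}{FG},\qquad \Omega(x)=\sum_\sigma\int_0^\Pi\langle f_\sigma,f_{-\sigma}^+\rangle\,dy .
$$

For either $\sigma$ we also have $\Omega=\int_0^\Pi\langle f_{-\sigma},Y_\sigma\rangle\,dy$. We claim that $\Omega=0$.

Put $D=U_\sigma/f_\sigma^-$, so that $1+Y_\sigma=Df_{-\sigma}$. Then

$$
\langle f_{-\sigma},Y_\sigma\rangle=(\dot f_{-\sigma}D^\circ-f^\circ_{-\sigma}\dot D)/Y_\sigma ,\tag{3.14}
$$

which is regular at the zeros of $f_{-\sigma}$. In the first expression for $\Omega$, every pole comes from a zero of just one factor. By (3.14), the two residues caused by each zero cancel. Thus $\Omega$ is independent of $x$.

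Let $x\to-\infty$. If neither $f_\pm$ vanishes at $\tau=0$, then (3.14) vanishes there, because (3.3) fixes the limit of $Y_\sigma$.

Otherwise suppose that $f_{-\sigma}$ vanishes at $\tau=0$. At this point (3.1) is Whittaker's equation, and

$$
f_\sigma\propto\frac1{\Gamma\left(\frac12+\frac{P+\sigma a}k\right)},\qquad U_\sigma\propto\frac{f_\sigma}{\Gamma\left(\frac12-\frac{P-\sigma a}k\right)} .
$$

It follows that $U_\sigma\ne0$ and $\cos[\pi(P-\sigma a)/k]=0$. The linearized equation at $\tau=0$ then gives $\dot f_{-\sigma}=f^\circ_{-\sigma}=0$. So (3.14) vanishes in this case too, and the claim is proved.

For large $x$ we eliminate the inner values of $f$ from $\Omega$. Write (2.5) along a sequence of points spaced by $i\pi$ as $f_{j-1}+f_{j+1}=U_jf_j$, and put $T=U_1U_2-1$. Using $\langle F,1+F\rangle=0$ and (2.6), we obtain

$$
\begin{aligned}
\langle f_0,f_1\rangle+\langle f_1,f_2\rangle&=\langle f_0,f_2\rangle+\langle f_2/f_0,U_1\rangle,\\
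\langle f_0,f_1\rangle+\langle f_1,f_2\rangle+\langle f_2,f_3\rangle&=\langle f_0,f_3\rangle+\langle1/T,U_1f_3/f_0\rangle .
\end{aligned}
$$

Apply the first identity when the argument of $f_1$ has $|y|\le\pi/2-\varepsilon$, and the second when it has $|y+\pi/2|\le\varepsilon$. The result is

$$
0=\sum_\sigma\left[\int_{-\pi/2+\varepsilon}^{\pi/2-\varepsilon}\langle Y_\sigma,U_\sigma\rangle\,dy+\int_{-\pi/2-\varepsilon}^{-\pi/2+\varepsilon}\langle1/T_{-\sigma}^+,U_\sigma\rangle\,dy\right]+\Omega_{\rm out}.\tag{3.15}
$$

Here $\Omega_{\rm out}$ contains only $f$ on a closed outer substrip and $T$ near $y=\pi/2$. For all second solutions used below, the logarithmic variations of these quantities are $O(\ln\rho)$. By Step 1, $\Omega_{\rm out}\to0$.

First take the derivative of the solution with respect to $\nu$ at fixed $a$ and $P$. Lemma 1(i) and Cauchy's estimates give $Y^\circ_\sigma/Y_\sigma\to2\pi i\sigma$ and $\vartheta^\circ_\sigma=O(\ln\rho)$. The right-hand side of (3.15) tends to $-4\pi^2id$. Hence $d=0$.

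*Step 3: growing solutions.* For each $n\ge1$ we construct a second solution with the logarithmic bounds just stated and with

$$
\vartheta^\circ_\sigma=2(-\sigma)^{n-1}t^n(1+o(1)),\qquad|y|\le\pi/2+\varepsilon.\tag{3.16}
$$

We give the formulas for $\sigma=+$. Those for $\sigma=-$ follow from $(\xi,\eta)\to(-\xi,-\eta)$.

For a function $Z(u)$ define

$$
D_Z\psi=Z\psi'-\tfrac12Z'\psi,\qquad\mathcal LZ=2\mathcal VZ'+\mathcal V'Z-\tfrac12Z''' .
$$

Then $D_Z\psi$ solves (3.1) linearized for the perturbation $\mathcal LZ$ of the potential. Moreover $W[D_Z\psi,\chi]+W[\psi,D_Z\chi]=0$.

The product of the two formal WKB solutions is a series $\mathcal R=1/(tp)+O(t^{-2})$ with meromorphic coefficients, and $\mathcal L\mathcal R=0$. Let $Z^0$ be the part of $t^n\mathcal R$ which is polynomial in $t$. Then $\mathcal LZ^0$ has degree at most one in $t$.

Replace the term of degree $m$ in $Z^0$ by $\eta^m$ times a polynomial in $\eta/(\xi-\eta)$ without constant term, chosen to have the same principal part at $u=0$. Call the sum $Z$. The homogeneous components of $\mathcal LZ$ of degree at least two are regular at $\xi=\eta$, so they are polynomials in $\xi$ and $\eta$. Let $V$ be their sum. The remainder $\Delta=V-\mathcal LZ$ has degree at most one and vanishes at $\eta=0$.

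Perturb the potential by $V$, and obtain $\chi^\circ$ from the power series. Put $\psi^\circ=D_Z\psi+\hat\psi$, where $\hat\psi''=\mathcal V\hat\psi+\Delta\psi$ and $\hat\psi=o(\psi)$ at infinity. This solution exists because $\Delta/\xi$ is integrable there.

The function $\psi^\circ$ solves an equation with entire coefficients, so it has no poles. It has the same analytic dependence on $\tau$ as $\psi$. The terms $D_Z\psi$ cancel in the linearization of (3.2), which therefore defines $U^\circ$. We have obtained a linearized solution of the form (3.3) and of finite order.

With $\mathcal G=\psi\chi/f$, and $u_1$ chosen so that $|\eta|=1$,

$$
\varphi^\circ=\frac{W[\psi,\chi^\circ-D_Z\chi](u_1)}{f}+\int_{u_1}^\infty\Delta\,\mathcal G\,du .
$$

We integrate along the lines used in Lemma 1. The first term is $O(1)$ by the Whittaker approximation. Away from $u=0$ we have $\Delta=O(\eta)$ and $\mathcal G=O(1/|\xi-\eta|)$, so this part of the integral is $O(\ln\rho)$. This settles the outer strip.

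In the inner strip we take a detour around $u=0$. Near this point $\Delta+\mathcal LZ^0$ is regular and $O(\rho)$. On the real axis $\mathcal G=O(1/(\rho|u|+\sqrt\rho))$, so the regular part again contributes $O(\ln\rho)$. Since $\mathcal L\mathcal G=0$, the singular part gives

$$
\int_{-u_0}^{u_0}\mathcal G\,\mathcal LZ^0du=\Big[2\mathcal VZ^0\mathcal G-\tfrac12\big((Z^0)''\mathcal G-(Z^0)'\mathcal G'+Z^0\mathcal G''\big)\Big]_{-u_0}^{u_0}=2t^n(1+o(1)).
$$

Here we used $\mathcal G\simeq\pm1/(2tp)$ at $\pm u_0$. Thus $\varphi_\sigma^\circ\simeq-2\sigma^{n-1}t^n$ in the inner strip.

Equations (2.5) and (3.9) now give (3.16) and $T^\circ/T=O(\ln\rho)$ on both sides of the narrow gaps. The Phragmén–Lindelöf theorem fills the gaps.

*Step 4: conclusion.* Suppose $y_1=\dots=y_{n-1}=0$. By (3.9), (3.13) and (3.16), the right-hand side of (3.15) tends to $4\pi(-1)^{n-1}y_n$. By induction all $y_n$ vanish. Therefore $\dot T_\sigma=0$, that is,

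$$
\vartheta_\sigma=-\vartheta_{-\sigma}^- .
$$

So $\vartheta_\sigma$ has the periods $2\pi i$ and $i\Pi$, and tends to zero as $x\to\infty$. If $\gamma/\pi$ is irrational, it is constant and hence zero.

If $\gamma/\pi$ is rational, it suffices to exclude poles of $\vartheta_\sigma$, including at $\tau=0$. At a pole all multipliers $U_j$ along the sequence of shifted points vanish. By (3.2), the corresponding solutions then obey $\psi_{j+2}=-\psi_j$.

The product $\psi_0\psi_1$ is therefore periodic in $\operatorname{Im}u$ and is $O(e^{-k\operatorname{Re}u})$ as $\operatorname{Re}u\to+\infty$. At the other end it grows at most like $|\operatorname{Re}u|^2e^{2|P\operatorname{Re}u|}$. For $2|P|<\beta<k$, the function $e^{\beta u}\psi_0\psi_1$ tends to zero at both ends. This contradicts the maximum principle.

In both cases $\dot U_\sigma=0$. The function $\mathcal W=f_\sigma\dot f_{-\sigma}^+-\dot f_\sigma f_{-\sigma}^+$ is then $2\pi i$-periodic, and its modulus also has period $i\Pi$. Lemma 2 gives $\mathcal W=O(\rho^{-2P-\delta})$ for $\pi/2\le y\le\Pi-3\pi/2$. This interval has length $\Pi-2\pi$, so the bound holds for all $y$.

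A term $t^m$ in the Laurent series of $\mathcal W$ must thus have $m<-2P$. By (3.3) it must also have $km=nM-2P$ for an integer $n\ge0$. Together these imply $m>n$ and $-2P=k(m-n)+n$, which admissibility excludes. Hence $\mathcal W=0$ and $\varphi_\sigma=\varphi_{-\sigma}^+$.

Since $f_\sigma$ and $f_{-\sigma}^+$ have no common zeros, $\varphi_\sigma$ is entire in $\tau$. It decays in the outer strip, and by the last relation in all directions. It is therefore zero. ∎

## IV. Antiferromagnetic regime of the mixed chain

### A. Thermodynamic limit

On the lattice put $\bar t=\ell e^{-z}$, $\rho=\min(|t|,|\bar t|)$ and

$$
B=\left(\frac{1+e^z}{1-e^z}\right)^L .
$$

Since $\ln|B|=L\operatorname{artanh}(\cos y/\cosh x)$, condition (3.8) holds. Also $B(-z)=(-1)^LB(z)$, and $\ln B=2Mt/k+O(t^3/L^2)$ at the left end.

We define the model by (3.4) with this $B$. Substitution shows that it solves (2.5) up to $O(e^{-\delta\rho})$ relative to the weights.

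The weights are (3.5), except that for $|\bar t|\le1$ we continue $m_\sigma$ proportionally to $e^{(\kappa_\sigma-n_\sigma M/2k)x}$. Note that $\kappa_\sigma+n_\sigma M/2k=(\sigma a-P)/k$. The functions (2.4) are exactly the meromorphic functions of finite norm with the corresponding quasi-periodicity.

At the left end we use the solution of Section III. At the right end we use the one with barred parameters, in the form

$$
f_\sigma=g_\sigma e^{-n_{-\sigma}z}\bar f_\sigma(\bar t),\qquad U_\sigma=(-1)^{n_{-\sigma}}\frac{g_\sigma}{g_{-\sigma}}\,e^{-2\sigma bz}\,\bar U_\sigma(\bar t).\tag{4.1}
$$

This solves (2.5) and has the behaviour required by (2.4) as $x\to\infty$.

By (2.8), the exponents in the asymptotics of (4.1) agree with those of the model. The coefficients of $O_\sigma$ agree if

$$
g_\sigma=(-1)^{n_\sigma}(2\ell)^{p_\sigma-\bar p_\sigma}A_\sigma/\bar A_\sigma .
$$

Those of $J_+$ then agree if

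$$
(2\ell)^{\nu+2c}\,\frac{G_+A_-}{A_+}=(-1)^{N_+}(2\ell)^{\bar\nu+2\bar c}\,\frac{\bar G_+\bar A_-}{\bar A_+}.
$$

This is the quantization condition (2.9). Agreement for $J_-$ follows from $G_+G_-=2\cos\pi\nu$. The terms $I_\sigma$ and $K_\sigma$ are determined by $O_\sigma$ and $J_\sigma$.

For $|\operatorname{Im}s|\le C/\ln L$ the factors $t^{\pm(\nu+2c)}$ are bounded throughout the neck. Hence both end solutions agree with the model up to $O(L^{-\delta})$ where $\rho$ is of order $\sqrt L$.

We now join the three pieces. Assume first that $\cos\pi p_\sigma$ stays away from zero. For each of the four functions, terms of the model have comparable size only within $O(1/\rho)$ of finitely many horizontal lines. On the scale $1/\rho$ the model is there a sum of two or three exponentials with distinct frequencies and non-zero coefficients. At each end we can therefore choose a vertical band, with $\rho$ of order $L^{1/2}$ and width of order $L^{-1/2}$, on which its modulus is comparable to the weight.

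Interpolate smoothly across these bands and call the result $\tilde F$. The quotient $\bar\partial\tilde F/\tilde F$ is $O(L^{1/2-\delta})$ on the vertical bands. It is exponentially small where the cutoffs in $y$ vary, and zero elsewhere.

The periodic Cauchy kernel gives a solution of $\bar\partial\Lambda=-\bar\partial\tilde F/\tilde F$ with $\Lambda=O(L^{-\delta}\ln L)$. Then $F^{\rm app}=e^\Lambda\tilde F$ has the form (2.4), and

$$
\|F^{\rm app}-\tilde F\|+\|\mathcal E(F^{\rm app})\|=O(L^{-\delta}).\tag{4.2}
$$

The factor $\cos\pi p_\sigma$ can be small only for $s$ near zero, and it affects only $U_\sigma$. In that case take the function $U^{\rm ref}_\sigma$ just constructed for a root of (2.9) near $s=1$. Its weight is comparable to the present one, because $\operatorname{Re}p_\sigma$ differs by $O(1/\ln L)$. Interpolate across its bands and put

$$
U^{\rm app}_\sigma=\tilde U_\sigma+\Lambda U_\sigma^{\rm ref},\qquad\bar\partial\Lambda=-\bar\partial\tilde U_\sigma/U_\sigma^{\rm ref}.
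$$

This again gives (4.2).

### B. The exact solution

Fix the gauge by requiring $\dot f_\pm=0$ at a fixed large value of $t$ in the outer strip. We claim that for large $L$ the linearization at $F^{\rm app}$ satisfies

$$
\|\dot F\|\le(\ln L)^4\,\|\dot{\mathcal E}\| ,\tag{4.3}
$$

uniformly in the roots $s$ allowed in the Theorem.

Otherwise there is a sequence $L\to\infty$ with $\|\dot F\|=1$ and $\|\dot{\mathcal E}\|<(\ln L)^{-4}$, along which $s$ converges to a point of $\mathcal I$. By Montel's theorem, a subsequence converges at fixed $t$. It also converges at fixed $\bar t$, after removing the prefactors in (4.1). Both limits are linearized solutions of finite norm. By Lemma 3 they are gauge modes, and the left one vanishes by the gauge condition.

Consider the combination

$$
\vartheta_+(x)-\varphi_+(x+i\pi)+\varphi_-(x+i\pi).
$$

It vanishes on gauge modes, so it tends to zero at both ends for every fixed $\rho$. By Lemma 2 it equals an affine function of slope $(2k-1)\dot\nu$, up to $O(\rho^{-\delta}+1/\ln L)$. Letting first $L$ and then $\rho$ tend to infinity gives $\dot\nu\ln L\to0$.

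Since the left limit is zero, all affine functions in (3.10) now tend to zero uniformly. By the last part of Lemma 2, $\dot F$ is at most half its weight for $\rho\ge\rho_1$, if $\rho_1$ is large. For $\rho\le\rho_1$ it tends to zero at both ends. This contradicts $\|\dot F\|=1$ and proves (4.3).

After gauge fixing, (2.5) has as many equations as unknowns. Its linearization is therefore invertible, with inverse of norm at most $(\ln L)^4$. The quadratic part has norm at most one.

By (4.2), the Newton map with frozen derivative is a contraction on a ball of radius $O(L^{-\delta}\ln^4L)$. Its fixed point is an exact solution. After decreasing $\delta$, this solution lies within $O(L^{-\delta})$ of $\tilde F$.

In particular, $f_\sigma$ has a pole of exact order $L$ at $z=0$ and no zeros at $\pm i\pi$. Also $Y_\sigma(0)=e^{2\pi i\sigma\nu}+O(L^{-\delta})$.

### C. Analysis of the finite size spectrum

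The energy is of order $1/L$, so it cannot be read off from the last estimate. We use (3.9) instead. The function $\Theta=\ln(T_+T_-)$ is holomorphic and small in the neck for $-\varepsilon\le y\le\pi+\varepsilon$, and

$$
\Theta(z)+\Theta(z+i\pi)=O(e^{-\delta\rho}),\qquad|y|\le\varepsilon .
$$

Apply Cauchy's formula with the kernel $1/\sinh(z'-z)$ on the rectangle $-\varepsilon\le y'\le\pi-\varepsilon$ spanning the neck. On its left half insert

$$
\frac1{\sinh(z'-z)}=-2e^{z'-z}+O(e^{2(x'-x)}),
$$

and on its right half the reflected expansion. The factor $e^{-\delta\rho}$ makes all resulting integrals uniformly bounded. Near the real axis we obtain

$$
\Theta=\frac{\theta_L}{t}+\frac{\bar\theta_L}{\bar t}+O(\rho^{-2})
$$

with bounded coefficients.

At $t=L^{\delta/2}$ the lattice solution agrees with the solution of (3.1) up to $O(L^{-\delta})$. Comparison with (3.6), and likewise at the right end, gives

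$$
\theta_L=-\frac{2\pi ik}{M}h+O(L^{-\delta/2}),\qquad\bar\theta_L=\frac{2\pi ik}{M}\bar h+O(L^{-\delta/2}).
$$

Near $z=0$, $\ln(Y_+Y_-)$ equals $\Theta$ up to an exponentially small term. Since $\ell=kL/M$, Eq. (2.7) yields

$$
E=\frac{2\pi v_F}{L}\left[h+\bar h+O(L^{-\delta/2})\right].
$$

Finally, the definition of $\nu$ turns (3.6) into

$$
h=-\frac18+\frac{P^2}{k}+\frac{a^2}{k(2k-1)}+\frac{2k-1}{2}s^2 .
$$

Adding $\bar h$ gives $X_0+(2k-1)s^2$, with $2k-1=(\pi+\gamma)/(\pi-\gamma)$. This completes the proof of the Theorem. ∎

If $s=0$ is regular, the Theorem also describes the bottom of the tower. At $s=0$ the ratio $R/\bar R$ is real. Write $(-1)^{N_+}R/\bar R=(-1)^me^{\varrho}$ with real $\varrho$, which fixes the parity of the integer $m$. For fixed $m$,

$$
\frac{LE}{2\pi v_F}=X_0+\frac{\pi-\gamma}{4(\pi+\gamma)}\,\frac{(\pi m+i\varrho)^2}{\ln^2L}+O(\ln^{-3}L).\tag{4.4}
$$

### D. Comparison with earlier results

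The following continua of the periodic chain have edges which tend to $1/4$ as $\gamma\to0$.

| $s_3$ | $\lvert b\rvert$ | $\lvert w\rvert$ | $\lvert v\rvert$ | $X_0$ | Earlier status |
|---|---|---|---|---|---|
| $1$ | $0$ | $0$ | $0$ | $\frac{\pi-2\gamma}{4\pi}$ | continuum observed in [4] |
| $0$ | $0$ | $0$ | $1$ | $\frac{\pi-\gamma}{4(\pi+\gamma)}$ | conjectured as a discrete level in [6] |
| $\frac12$ | $\frac12$ | $\frac12$ | $\frac12$ | $\frac{\pi^2}{4(\pi^2-\gamma^2)}$ | new |
| $0$ | $1$ | $0$ | $0$ | $\frac{\pi+2\gamma}{4\pi}$ | new |

These sectors are admissible for every $\gamma$, except for the third when $k$ is an odd integer.

In the first row $s=0$ is regular and $\varrho=0$. The integer $m$ has the parity of the string imbalance $\Delta N$ of Ref. [4]. Equation (4.4) gives gaps $A(\gamma)m^2/\ln^2L$ with

$$
A(\gamma)=\frac{\pi^2}{4}\,\frac{\pi-\gamma}{\pi+\gamma}.
$$

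This confirms the $\gamma$-dependence conjectured in Ref. [4] and replaces the fitted prefactor $5/2$ by $\pi^2/4$.

In the second row take $v=1$. At the edge $\nu=\pi/(\pi+\gamma)$ lies between $\frac12$ and $1$, and

$$
\frac R{\bar R}=M^{-2\nu}\,\frac{\Gamma(\frac12-\nu)}{\Gamma(\frac12+\nu)}\left[\frac{\Gamma(\frac{1+\nu}2)}{\Gamma(\frac{1-\nu}2)}\right]^2<0 .\tag{4.5}
$$

The level with $m=0$ has the properties reported for the state of Ref. [6], whose anisotropy is half of ours:

- It occurs for odd $L$, by the sign of (4.5).
- For twist $\alpha_\pm=\pi w$ its limiting dimension is $kw^2/2+1/[4(2k-1)]$. This is the second line of their Eq. (9).
- Their quasi momentum, computed from $Y_\pm(0)$, tends to $i(k-1)(1-\nu)=i(k-1)^2/(2k-1)$. This is their Eq. (15).
- As the twist increases, the edge first ceases to be regular at $|w|=(k-1)/[k(2k-1)]$. This is their second critical twist.

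We therefore identify that state with the level $m=0$. By the Theorem its dimension is the edge of a continuum, and (4.4) accounts for the strong logarithmic corrections observed in Ref. [6].

The formulas can also be checked by hand on a small system. Table I of Ref. [4] lists the first-level roots $\{-0.0110\pm0.2348i,\infty\}$ for $L=3$ and $\gamma=2\pi/7$. They give $Y_+(0)=e^{2\pi i\nu}$ with $\nu\approx0.84$. Equation (2.9) at $L=3$ is also solved by $\nu\approx0.84$.

The modulus of (4.5) is analytic in $\gamma$ and tends to $4\Gamma(\frac34)^2/\Gamma(\frac14)^2\ne1$ as $\gamma\to\pi$. Thus $\varrho\neq0$, except possibly at isolated anisotropies. By (4.4), the levels with $m\ne0$ then have non-real energies for all large $L$. Complex energies, observed in Ref. [4] for $L=3$ and $4$, therefore persist at arbitrarily large sizes.

## V. Conclusion

We have constructed continua of low energy Bethe solutions of the antiferromagnetic $U_q[sl(2|1)]$ chain in all admissible sectors of spin, charge and vorticities. Their lower edges (1.1) separate into a spin part and a charge part, which are exchanged by $\gamma\to-\gamma$. The description by one compact and one non-compact boson in Ref. [4] must therefore be enlarged by a second compact boson. The constant $-1/4$ in (1.1) is the Casimir term of three bosons. Spin and charge remain coupled through the selection rule (2.3) and the amplitude $R$, which fixes the finite part of the density of states.

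The Theorem is an existence statement for solutions of the Bethe equations. We have not studied the Bethe vectors or the completeness of these solutions. Descendants, the non-admissible sectors and the ferromagnetic regime are not covered.

Discrete levels also require further work, since our construction does not apply at the poles of the Gamma functions in (2.9). Formally, for $s_3=b=v=0$ the first such pole gives

$$
X=X_0-\frac{2k-1}{4(k-1)^2}\,(k|w|-1)^2 .
$$

This is the discrete branch conjectured in the first line of Eq. (9) of Ref. [6]. It suggests that the poles of $R$ and $\bar R$ and of their inverses describe the discrete spectrum in the charged sectors as well, but we have not proved this.
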